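\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newtheorem*{thmA}{Theorem 0.A}
\newtheorem*{thmB}{Theorem 0.B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Yao}{\operatorname{Yao}}

\title{A Short Proof of the Finiteness Principles\\ for Nonnegative $C^2(\R^2)$ Interpolation}
\author{Claude}
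\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two finiteness principles of Jiang and Luli for nonnegative $C^2(\R^2)$ interpolation. Both follow from one statement: on a set of $N$ points, the nonnegative trace norm is comparable to its maximum over at most $24N$ subsets, each with at most six points, chosen independently of the data. This replaces their finiteness constant $64$ by the optimal value $6$ and answers a question that they posed. The only result used without proof, beyond calculus, is the existence of Whitney's partition of unity.
\end{abstract}

\section{Introduction}

Let $C^2(\R^2)$ be the space of twice continuously differentiable functions $F:\R^2\to\R$ for which
\[
\norm{F}_{C^2(\R^2)}:=\sup_{x\in\R^2}\Big(\sum_{\abs{\alpha}\le2}\abs{\partial^\alpha F(x)}^2\Big)^{1/2}<\infty,
\]
and let $C^2_+(\R^2)$ be the cone of its nonnegative members. Suppose $E\subset\R^2$ is finite and $f:E\to[0,\infty)$. The \underline{nonnegative trace norm} of $f$ on a subset $S\subset E$ is
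\[
\norm{f}_{C^2_+(S)}:=\inf\big\{\norm{F}_{C^2(\R^2)}:F\in C^2_+(\R^2),\ F=f\text{ on }S\big\}.
\]

\begin{problem}\label{prob}
Given $E$, find a short list of small subsets $S\subset E$ such that, for every $f$, the largest of the numbers $\norm{f}_{C^2_+(S)}$ equals $\norm{f}_{C^2_+(E)}$ up to a universal factor.
\end{problem}

We first review what is known. Without the sign condition, the problem descends from Whitney's work \cite{W34}. Shvartsman proved that for $C^2(\R^n)$ it is enough to test all subsets with at most $3\cdot2^{n-1}$ points, and that this number is sharp \cite{S87,BS01}. Fefferman proved a finiteness principle for every $C^m(\R^n)$ \cite{F05}, and later showed that $O(\#(E))$ subsets of bounded size suffice \cite{F09}. With the sign condition, the first finiteness principle is due to Fefferman, Israel, and Luli \cite{FIL17}; its finiteness constant is very large. For $C^2(\R^2)$, Jiang and Luli obtained two refinements, which are the main results of \cite{JL20} (Theorems 4 and 5 there). In both, $C$ is a universal constant.

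\begin{thmA}[Finiteness Principle]
If $\norm{f}_{C^2_+(S)}\le M$ whenever $S\subset E$ and $\#(S)\le64$, then $\norm{f}_{C^2_+(E)}\le CM$.
\end{thmA}

\begin{thmB}[Sharp Finiteness Principle]
Problem \ref{prob} is solved by a list of at most $C\cdot\#(E)$ subsets, each with at most $C$ points.
\end{thmB}

The proofs in \cite{JL20} combine Helly's theorem, a Calder\'on--Zygmund decomposition governed by convex sets of jets, a local straightening of $E$, a one-dimensional theory, and separate constructions for large and small data. Theorem 0.B also needs the theory of keystone squares. A second proof of Theorem 0.B, in \cite{JL21}, passes through an extension operator of bounded depth and the well-separated pairs decomposition. The same route leads to range-restricted results in all dimensions \cite{FJL23}. These two papers also provide algorithms, which we do not discuss. The number $64$ can be lowered to $8$ by \cite{S08} (see also \cite{JLO22}), but that reduction takes a finiteness principle as its input. Problem 3 of \cite{JL20} asks whether $6$ is enough.

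In this paper, we prove Theorems 0.A and 0.B by a single elementary argument that uses none of this machinery. The argument yields the constant $6$, which to our knowledge is new in the nonnegative setting.

Here is an outline. By Whitney's construction, it suffices to assign to each $x\in E$ a gradient $g(x)$ so that the usual compatibility conditions hold and $\abs{g}\le C\sqrt f$. Compatibility has to be checked only along the edges of a sparse graph. An edge $\{x,y\}$ and the nearest neighbor $x'$ of $x$ form a triple, and the data on this triple determine the gradient at $x$ up to an error $\abs{x-y}/\sin\theta$, where $\theta$ is the angle at $x$. We obtain $g$ in three steps.
\begin{enumerate}[(1)]
\item We \emph{extend}. Comparing triples two at a time, we find a Lipschitz vector field that matches every triple up to its error. This is where six points are used.
\item We \emph{truncate} the field at height $2\sqrt f$. The field stays Lipschitz, and it matches every triple at least as well as before. For this reason the sign condition costs no extra points.
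\item We \emph{project}, so that the field has the correct component in the direction of $x'$. The factor $1/\sin\theta$ in the error then cancels.
\end{enumerate}

Several of these ideas have earlier sources. Viewing the data on a pair of points as a line of possible gradients, measuring errors by a distance divided by a sine, and projecting an auxiliary Lipschitz map onto the constraints all belong to Shvartsman's method of Lipschitz selections \cite{S87,BS01,S02,S23}; see also the lecture \cite{S-talk} on planar sets. The idea of checking compatibility on only $O(\#(E))$ pairs is Fefferman's \cite{F09}. We carry it out with Yao's graph \cite{Y82} in place of well-separated pairs. Lemma \ref{lem.whitney} is known \cite{FIL17,JL20}, and we prove it for completeness. Our contribution is the truncation step and the choice of the clusters in Section \ref{sect.clusters}, which let the selection method prove both theorems at once.

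\section{Statement of results}

Our first result contains Theorem 0.B.

\begin{theorem}[\textbf{Sharp Finiteness Principle with six points}]\label{thm.SFP}
There is a universal constant $C$ with the following property. Every set $E\subset\R^2$ of $N\ge1$ points is the union of subsets $S_1,\dots,S_L$, depending only on $E$, such that
\begin{enumerate}[(A)]
\item $\#(S_\ell)\le6$ for all $\ell$;
\item $L\le24N$; and
\item every $f:E\to[0,\infty)$ satisfies
\[
\max_{1\le\ell\le L}\norm{f}_{C^2_+(S_\ell)}\le\norm{f}_{C^2_+(E)}\le C\max_{1\le\ell\le L}\norm{f}_{C^2_+(S_\ell)}.
\]
\end{enumerate}
\end{theorem}

The next result contains Theorem 0.A.

\begin{theorem}[\textbf{Finiteness Principle with six points}]\label{thm.FP}
There is a universal constant $C$ with the following property. Let $E\subset\R^2$ be finite, $f:E\to[0,\infty)$, and $M\ge0$. Assume that on each subset of $E$ with at most six points, $f$ agrees with a function in $C^2_+(\R^2)$ of norm at most $M$. Then $f$ agrees on all of $E$ with a function in $C^2_+(\R^2)$ of norm at most $CM$.
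\end{theorem}

Neither theorem holds with five points.

\begin{theorem}\label{thm.five}
For each $0<\epsilon\le1/8$, there are a six-point set $E\subset\R^2$ and $f:E\to[0,\infty)$ such that $\norm{f}_{C^2_+(E)}\ge(6\epsilon)^{-1}$, while $\norm{f}_{C^2_+(S)}\le C$ for all proper subsets $S\subset E$. Here $C$ is universal.
\end{theorem}

\begin{remark}
Theorems \ref{thm.SFP} and \ref{thm.FP} are proved in Section \ref{sect.proof}. Theorem \ref{thm.five}, which is not needed for them, is proved in Section \ref{sect.five}.
\end{remark}

\section{Conventions and Preliminaries}

\subsection*{Constants and notation}

The letter $C$ stands for a universal constant whose value may change from line to line. We abbreviate $\norm{F}_{C^2(\R^2)}$ to $\norm{F}$. The closed disc with center $x$ and radius $\delta$ is $B(x,\delta)$. For $x\ne y$, we put $u_{xy}:=(y-x)/\abs{y-x}$.

If $u,u'$ are unit vectors at an angle $\theta\in[0,\pi]$, then for all $v\in\R^2$,
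\begin{equation}\label{eq.sine}
\abs{(v\cdot u)u'-(v\cdot u')u}=\abs{(v\cdot u)u-(v\cdot u')u'}=\abs{v}\sin\theta.
\end{equation}
Indeed, the first two expressions have the same square. In orthonormal coordinates with $u=(1,0)$ and $u'=(\cos\theta,\sin\theta)$, the first vector is $(-v_2,v_1)\sin\theta$.

\subsection*{Taylor estimates}

The Hessian of $F\in C^2(\R^2)$ has operator norm at most $2\norm{F}$. Hence, for all $x,y\in\R^2$,
\begin{equation}\label{eq.taylor}
\begin{split}
\abs{\nabla F(y)-\nabla F(x)}&\le2\norm{F}\,\abs{x-y},\\
\abs{F(y)-F(x)-\nabla F(x)\cdot(y-x)}&\le\norm{F}\,\abs{x-y}^2.
\end{split}
\end{equation}
If $F\ge0$ and $\norm{F}\le1$, we also have the classical inequalities (cf.\ \cite{G63})
\begin{equation}\label{eq.sqrt}
\abs{\nabla F(x)}\le2\sqrt{F(x)}\qquad\text{and}\qquad\big|\sqrt{F(x)}-\sqrt{F(y)}\big|\le\abs{x-y}.
\end{equation}
To see this, note that $0\le F(y)\le F(x)+\nabla F(x)\cdot(y-x)+\abs{x-y}^2$. The choice $y=x-\frac12\nabla F(x)$ gives the first inequality. It follows that $F(y)\le(\sqrt{F(x)}+\abs{x-y})^2$ for all $x,y$, which gives the second.

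\subsection*{Yao graphs}

Divide $\R^2\setminus\{0\}$ into eight half-open sectors of angle $\pi/4$. Let $X\subset\R^2$ be finite. For each $x\in X$ and each sector $K$ such that $x+K$ meets $X$, join $x$ to one point of $X\cap(x+K)$ nearest to $x$. The resulting undirected graph, $\Yao(X)$, has at most $8\cdot\#(X)$ edges. The following property is standard; see \cite{NS07} for background.

\begin{lemma}\label{lem.yao}
Any $x,z\in X$ are connected in $\Yao(X)$ by a path of Euclidean length at most $5\abs{x-z}$.
\end{lemma}

\begin{proof}
We induct on $b:=\abs{x-z}$, which takes finitely many values. The case $b=0$ is trivial. For $b>0$, let $y$ be the point to which $x$ was joined in the sector containing $z$, and put $a:=\abs{x-y}$. Since $0<a\le b$, the law of cosines gives
\[
\abs{y-z}^2\le a^2+b^2-\sqrt2\,ab\le b^2-(\sqrt2-1)ab\le(b-a/5)^2.
\]
By induction, $y$ is connected to $z$ by a path of length at most $5b-a$. Add the edge $\{x,y\}$.
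\end{proof}

\section{Whitney fields}

Let $E\subset\R^2$ be finite and nonempty. We use Whitney's partition of unity in the following form \cite[Chapter VI, \S1]{St70}. There are a locally finite smooth partition of unity $\{\varphi_j\}$ on $\R^2\setminus E$, with $\varphi_j\ge0$, and numbers $d_j>0$ (the diameters of the Whitney squares), such that
\begin{itemize}
\item no point belongs to more than $C$ of the sets $\supp\varphi_j$;
\item $\abs{\partial^\alpha\varphi_j}\le Cd_j^{-\abs{\alpha}}$ for $\abs{\alpha}\le2$; and
\item $\supp\varphi_j$ has diameter at most $2d_j$, and $d_j/2\le\dist(y,E)\le6d_j$ for $y\in\supp\varphi_j$.
\end{itemize}

\begin{lemma}\label{lem.whitney}
Let $A\ge1$. Suppose $f:E\to[0,1]$ and $g:E\to\R^2$ satisfy, for all $x,y\in E$,
\begin{enumerate}[(i)]
\item $\abs{g(x)}\le A\sqrt{f(x)}$;
\item $\abs{g(x)-g(y)}\le A\abs{x-y}$; and
\item $\abs{f(y)-f(x)-g(x)\cdot(y-x)}\le A\abs{x-y}^2$.
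\end{enumerate}
Then $f$ extends to a function $F\in C^2_+(\R^2)$ whose norm is bounded in terms of $A$ alone.
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on $A$. For $x\in E$, the polynomial
\[
P_x(y):=f(x)+g(x)\cdot(y-x)+A^2\abs{y-x}^2
\]
is nonnegative by (i). Let $x_j\in E$ be a point nearest to $\supp\varphi_j$, so that
\begin{equation}\label{eq.xj}
\abs{y-x_j}\le8d_j\le16\dist(y,E)\quad\text{for }y\in\supp\varphi_j.
\end{equation}
Define $F:=f$ on $E$ and $F:=\sum_{d_j\le1}\varphi_jP_{x_j}$ off $E$. Then $F\ge0$. At points where $0<\dist(y,E)<1/2$, the restriction $d_j\le1$ omits no term. If $y$ is sufficiently close to $x\in E$, then \eqref{eq.xj} forces $x_j=x$ in every term. So $F=P_x$ near $x$, and $F$ is smooth on $\R^2$.

It remains to bound $\partial^\alpha F(y)$ for $\abs{\alpha}\le2$ and $y\notin E$. Let $x\in E$ be nearest to $y$, and put $d:=\abs{y-x}$. Only indices with $y\in\supp\varphi_j$ matter. If $d\ge1/2$, every such term of $F$ has $1/12\le d_j\le1$ and $\abs{y-x_j}\le8$, so $\abs{\partial^\alpha F(y)}\le C$. If $d<1/2$, then near $y$,
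\[
F=P_x+\sum_j\varphi_j\,(P_{x_j}-P_x).
\]
Here $\abs{x_j-x}\le17d$. By (ii) and (iii), the affine function $P_{x_j}-P_x$ has gradient of size at most $Cd$, and value at $x$ of size at most $Cd^2$. Thus $\abs{\partial^\beta(P_{x_j}-P_x)(y)}\le Cd^{2-\abs{\beta}}$ for $\abs{\beta}\le2$. Since $d_j\ge d/6$, the product rule again gives $\abs{\partial^\alpha F(y)}\le C$.
\end{proof}

\section{Triples and clusters}\label{sect.clusters}

Fix $E\subset\R^2$ with $2\le N=\#(E)<\infty$. Nothing in this section depends on $f$.

\subsection{Triples}

For each $x\in E$, fix a point $x'\in E\setminus\{x\}$ nearest to $x$.

\begin{definition}
An \underline{arc} is an ordered pair $e=(x,y)$ such that $\{x,y\}$ is an edge of $\Yao(E)$. Its \underline{triple} is $T_e:=\{x,x',y\}$, where $y=x'$ is allowed. Let $\theta_e$ be the angle between $u_{xy}$ and $u_{xx'}$. We call $e$ \underline{proper} if $\sin\theta_e>0$, and in that case we set
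\[
\delta_e:=\frac{\abs{x-y}}{\sin\theta_e}.
\]
\end{definition}

There are at most $16N$ arcs, and every point of $E$ is the initial point of an arc. Note that $\abs{x-x'}\le\abs{x-y}$ for every arc $(x,y)$.

\begin{lemma}\label{lem.triple}
Let $e=(x,y)$ be a proper arc. If $F=G$ on $T_e$ and $\norm{F},\norm{G}\le1$, then $\abs{\nabla F(x)-\nabla G(x)}\le4\delta_e$.
\end{lemma}

\begin{proof}
Let $v:=\nabla(F-G)(x)$. By \eqref{eq.taylor}, both $\abs{v\cdot u_{xy}}$ and $\abs{v\cdot u_{xx'}}$ are at most $2\abs{x-y}$. By \eqref{eq.sine}, $\abs{v}\sin\theta_e\le4\abs{x-y}$.
\end{proof}

\subsection{Clusters}

We thin out the triples by the greedy rule of Vitali's covering lemma. Go through the proper arcs $e=(x,y)$ in order of nondecreasing $\delta_e$, and keep $e$ if the disc $B(x,\delta_e)$ is disjoint from the discs of all arcs kept so far. Let $Z\subset E$ be the (possibly empty) set of centers of the kept discs. Each $z\in Z$ comes from exactly one kept arc $e$, and we write $T(z):=T_e$ and $\delta(z):=\delta_e$. The kept discs are disjoint, so
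\begin{equation}\label{eq.separated}
\delta(z)+\delta(w)\le\abs{z-w}\quad\text{for distinct }z,w\in Z.
\end{equation}
The disc of any proper arc $e=(x,y)$ meets a kept disc of no greater radius. Hence we can fix $z_e\in Z$ with
\begin{equation}\label{eq.cover}
\delta(z_e)\le\delta_e\quad\text{and}\quad\abs{x-z_e}\le2\delta_e.
\end{equation}

\begin{definition}\label{def.cluster}
The \underline{clusters} of $E$ are the following sets.
\begin{itemize}
\item For each arc $e$, the set $S_e:=T_e\cup T(z_e)$ if $e$ is proper, and $S_e:=T_e$ if it is not.
\item For each edge $\{z,w\}$ of $\Yao(Z)$, the set $T(z)\cup T(w)$.
\end{itemize}
\end{definition}

There are at most $16N+8N=24N$ clusters. Each has at most six points, and their union is $E$.

\section{The Finiteness Principles}\label{sect.proof}

\subsection{Statement of the main lemma}

Let $E$ be as in Section \ref{sect.clusters}, and let $f:E\to[0,\infty)$. We say that $F\in C^2_+(\R^2)$ is \underline{admissible} for $S\subset E$ if $\norm{F}\le1$ and $F=f$ on $S$.

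\begin{lemma}\label{lem.main}
If every cluster has an admissible function, then $f$ extends to a function $F\in C^2_+(\R^2)$ with $\norm{F}\le C$.
\end{lemma}

\subsection{Proof of the main lemma}

The clusters cover $E$, so $f\le1$. Put $r:=\sqrt f$. For each arc $e=(x,y)$, fix a function $F_e$ admissible for $S_e$, and set $q_e:=\nabla F_e(x)$. By \eqref{eq.sqrt},
\begin{equation}\label{eq.r}
\abs{q_e}\le2r(x)\quad\text{and}\quad\abs{r(x)-r(y)}\le\abs{x-y}.
\end{equation}
The next three claims are the three steps of the outline.

\begin{claim}[Extension]\label{claim.p}
There is a $C$-Lipschitz map $p:\R^2\to\R^2$ such that
\[
\abs{p(x)-q_e}\sin\theta_e\le C\abs{x-y}\quad\text{for every arc }e=(x,y).
\]
\end{claim}

\begin{proof}
The inequality is trivial for arcs that are not proper. In particular, we may take $p=0$ if $Z$ is empty. Otherwise, for $z\in Z$, set $p(z):=q_e$, where $e$ is the kept arc starting at $z$. By Lemma \ref{lem.triple},
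\begin{equation}\label{eq.pinned}
\abs{p(z)-\nabla F(z)}\le4\delta(z)\quad\text{whenever $F$ is admissible for }T(z).
\end{equation}
Let $\{z,w\}$ be an edge of $\Yao(Z)$, and let $F$ be admissible for the cluster $T(z)\cup T(w)$. By \eqref{eq.pinned}, \eqref{eq.taylor}, and \eqref{eq.separated},
\[
\abs{p(z)-p(w)}\le4\delta(z)+2\abs{z-w}+4\delta(w)\le6\abs{z-w}.
\]
By Lemma \ref{lem.yao}, $p$ is $30$-Lipschitz on $Z$. McShane's formula \cite{M34},
\[
p_i(x):=\min_{z\in Z}\big(p_i(z)+30\abs{x-z}\big),\qquad i=1,2,
\]
extends each component of $p$ to a $30$-Lipschitz function on $\R^2$.

Now let $e=(x,y)$ be proper, and let $z:=z_e$. Since $T(z)\subset S_e$, we may apply \eqref{eq.pinned} to $F_e$. Together with \eqref{eq.taylor} and \eqref{eq.cover}, this gives
\begin{align*}
\abs{p(x)-q_e}&\le\abs{p(x)-p(z)}+\abs{p(z)-\nabla F_e(z)}+\abs{\nabla F_e(z)-\nabla F_e(x)}\\
&\le C\abs{x-z}+4\delta(z)\le C\delta_e.
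\end{align*}
Multiply by $\sin\theta_e$.
\end{proof}

\begin{claim}[Truncation]\label{claim.h}
There is a map $h:E\to\R^2$ such that, for every arc $e=(x,y)$,
\[
\abs{h(x)}\le3r(x),\qquad\abs{h(x)-h(y)}\le C\abs{x-y},\qquad\abs{h(x)-q_e}\sin\theta_e\le C\abs{x-y}.
\]
\end{claim}

\begin{proof}
For $i=1,2$, set
\[
h_i(x):=\max\big\{-2r(x),\ \min\{p_i(x),\,2r(x)\}\big\}.
\]
The first bound is clear. The second holds because $p$ and, by \eqref{eq.r}, $r$ change by at most $C\abs{x-y}$ along the arc. Finally, $h(x)$ is the point of the square $[-2r(x),2r(x)]^2$ nearest to $p(x)$, and $q_e$ lies in this square by \eqref{eq.r}. Therefore $\abs{h(x)-q_e}\le\abs{p(x)-q_e}$, and the third bound follows from Claim \ref{claim.p}.
\end{proof}

For distinct $x,y\in E$, let $\pi_{xy}$ be the orthogonal projection of $\R^2$ onto the line
\[
\{v\in\R^2:v\cdot(y-x)=f(y)-f(x)\}.
\]
Then $\pi_{xy}=\pi_{yx}$. This map is affine and $1$-Lipschitz, with linear part $v\mapsto v-(v\cdot u_{xy})u_{xy}$. For an arc $e=(x,y)$, the function $F_e$ agrees with $f$ at $x$, $x'$, and $y$. So \eqref{eq.taylor} gives
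\begin{equation}\label{eq.near}
\abs{\pi_{xy}(q_e)-q_e}\le\abs{x-y}\quad\text{and}\quad\abs{\pi_{xx'}(q_e)-q_e}\le\abs{x-x'}.
\end{equation}

\begin{claim}[Projection]\label{claim.g}
There is a map $g:E\to\R^2$ such that, for every arc $(x,y)$,
\[
\abs{g(x)}\le8r(x)\quad\text{and}\quad\abs{g(x)-\pi_{xy}(h(x))}\le C\abs{x-y}.
\]
\end{claim}

\begin{proof}
Define
\[
g(x):=\begin{cases}\pi_{xx'}(h(x))&\text{if }\abs{x-x'}\le r(x),\\ 0&\text{if }\abs{x-x'}>r(x).\end{cases}
\]
Let $e=(x,y)$ be an arc, and put $v:=h(x)-q_e$. By \eqref{eq.r}, \eqref{eq.near}, and Claim \ref{claim.h},
\[
\abs{\pi_{xx'}(h(x))}\le\abs{v}+\abs{\pi_{xx'}(q_e)}\le7r(x)+\abs{x-x'}.
\]
So in both cases of the definition,
\begin{equation}\label{eq.g}
\abs{g(x)}\le8r(x)\quad\text{and}\quad\abs{g(x)-\pi_{xx'}(h(x))}\le8\abs{x-x'}\le8\abs{x-y}.
\end{equation}
Since $h(x)=q_e+v$, we have
\[
\pi_{xx'}(h(x))-\pi_{xy}(h(x))=\big[\pi_{xx'}(q_e)-\pi_{xy}(q_e)\big]+\big[(v\cdot u_{xy})u_{xy}-(v\cdot u_{xx'})u_{xx'}\big].
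\]
The first bracket has length at most $2\abs{x-y}$, by \eqref{eq.near}. The second has length $\abs{v}\sin\theta_e$, by \eqref{eq.sine}, and this is at most $C\abs{x-y}$ by Claim \ref{claim.h}. Combining these bounds with \eqref{eq.g} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.main}]
We check the hypotheses of Lemma \ref{lem.whitney} for $f$ and $g$, with a universal $A$. Hypothesis (i) is part of Claim \ref{claim.g}.

Suppose first that $\{x,y\}$ is an edge of $\Yao(E)$. We apply Claim \ref{claim.g} to both arcs $(x,y)$ and $(y,x)$. Since $\pi_{xy}=\pi_{yx}$ is $1$-Lipschitz, Claim \ref{claim.h} then gives
\[
\abs{g(x)-g(y)}\le C\abs{x-y}+\abs{\pi_{xy}(h(x))-\pi_{xy}(h(y))}\le C\abs{x-y}.
\]
Moreover, by the definition of $\pi_{xy}$,
\[
\abs{f(y)-f(x)-g(x)\cdot(y-x)}=\big|\big(\pi_{xy}(h(x))-g(x)\big)\cdot(y-x)\big|\le C\abs{x-y}^2.
\]

For arbitrary $x,y\in E$, Lemma \ref{lem.yao} provides a path $x=x_0,\dots,x_m=y$ in $\Yao(E)$ of length at most $5\abs{x-y}$. Summing along it gives $\abs{g(x_k)-g(x)}\le C\abs{x-y}$ for all $k$. The case $k=m$ is (ii). Writing $\Delta_k:=x_{k+1}-x_k$, we also have
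\[
f(y)-f(x)-g(x)\cdot(y-x)=\sum_{k<m}\big[f(x_{k+1})-f(x_k)-g(x_k)\cdot\Delta_k\big]+\sum_{k<m}\big(g(x_k)-g(x)\big)\cdot\Delta_k.
\]
Since $\sum_k\abs{\Delta_k}\le5\abs{x-y}$, each sum is at most $C\abs{x-y}^2$ in absolute value. This is (iii), and Lemma \ref{lem.whitney} supplies the required extension.
\end{proof}

\subsection{Proof of Theorems \ref{thm.SFP} and \ref{thm.FP}}

Both theorems are trivial if $\#(E)\le1$, so we assume $\#(E)\ge2$.

\begin{proof}[Proof of Theorem \ref{thm.SFP}]
Let $S_1,\dots,S_L$ be the clusters of $E$. We noted (A) and (B) after Definition \ref{def.cluster}. The first inequality in (C) holds because $S_\ell\subset E$. For the second, let $M>\max_\ell\norm{f}_{C^2_+(S_\ell)}$. Lemma \ref{lem.main} applies to $f/M$ and gives $\norm{f}_{C^2_+(E)}\le CM$. Now let $M$ decrease to the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.FP}]
If $M=0$, then $f=0$, and the zero function works. If $M>0$, then Lemma \ref{lem.main} applies to $f/M$, since no cluster has more than six points.
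\end{proof}

\section{Optimality of the finiteness constant}\label{sect.five}

That five points do not suffice without the sign condition is known \cite{S87,BS01}. We give an explicit example with positive data, using coordinates $(s,t)$ on $\R^2$.

\begin{proof}[Proof of Theorem \ref{thm.five}]
Let $a:=(0,\epsilon^3)$ and $\tau:=(\epsilon,0)$. Put
\[
T:=\{a,\ (\epsilon^2,0),\ (-\epsilon^2,0)\}\quad\text{and}\quad E:=T\cup(T+\tau).
\]
Define $f:=1$ on $T$ and $f(s,t):=1+t$ on $T+\tau$.

Suppose $F=f$ on $E$ and $\norm{F}=M$. Apply the second estimate in \eqref{eq.taylor} from $a$ to each of the other two points of $T$, and add. This gives $2\epsilon^3\abs{\partial_tF(a)}\le4M\epsilon^4$, that is, $\abs{\partial_tF(a)}\le2M\epsilon$. In the same way, $\abs{\partial_tF(a+\tau)-1}\le2M\epsilon$. By the first estimate in \eqref{eq.taylor}, $\abs{\partial_tF(a+\tau)-\partial_tF(a)}\le2M\epsilon$. Hence $1\le6M\epsilon$.

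Next we interpolate on five points. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $B(0,1/4)$ and is supported in $B(0,1/2)$. Let $U\subset T$ have two points. One of the affine functions $P=0$, $P=\epsilon^3-\epsilon s$, $P=\epsilon^3+\epsilon s$ agrees with the coordinate $t$ on $U$. For this $P$, set $b(x):=\chi(x/\epsilon)P(x)$. On $B(0,\epsilon/2)$ we have $\abs{P}\le\epsilon^2$ and $\abs{\nabla P}\le\epsilon$, so $\abs{b}\le\epsilon^2$ and $\norm{b}\le C$. Also, $b=t$ on $U$, and $b=0$ on $T+\tau$ and on $T-\tau$. Therefore
\begin{itemize}
\item $1+b(\,\cdot-\tau)$ agrees with $f$ on $T\cup(U+\tau)$, and
\item $1+t\chi-b$ agrees with $f$ on $U\cup(T+\tau)$.
\end{itemize}
Both functions are positive and have norm at most $C$. Every proper subset of $E$ is contained in a set of one of these two forms.
\end{proof}

\end{document}
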